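\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\str}{\mathcal{U}_1}
\newcommand{\strr}{\mathcal{U}_2}

\begin{document}
\title{Content Based Status Updates, Read Backwards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Poisson streams of status updates share a server, and one of them
has preemptive priority over the other. Najm, Nasser and Telatar found
the average age and the average peak age of the low-priority stream
when there is no buffer and the service times are general. Their proof
computes the moment generating function of the interdeparture time on
a flow graph and extracts two moments from it. We give a short proof
that reads the arrivals backwards from the moment of observation. The
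age then appears as a sum of independent rounds, and its mean follows
from two uses of Wald's identity. The peak age is a telescoping sum.
No transform is inverted or differentiated, no second moment appears,
and the service distributions are arbitrary. For the variant in which
low-priority updates are queued and served First-Come-First-Served
(FCFS), we reduce the stability theorem of the same authors to a
geometric series, and we replace their lower bound on the average age
by the exact value.
\end{abstract}

\section{Introduction}

A monitor that follows a remote source needs its latest update to be
recent. The Age of Information \cite{KYG} measures this: if the newest
packet delivered by time $t$ was generated at time $u(t)$, the age is
$\Delta(t)=t-u(t)$. Its long-run mean is the average age,
\begin{equation}\label{eq:age}
 \Delta=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\Delta(t)\,\mathrm dt .
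\end{equation}
A second measure \cite{CCE} samples the age immediately before each
delivery. With $K_j$ the $j$th sample, the average peak age is
\begin{equation}\label{eq:peak}
 \Delta_{peak}=\lim_{J\to\infty}\frac1J\sum_{j=1}^JK_j .
\end{equation}

Najm et al., in \cite{NNT}, evaluate these quantities for a
low-priority stream that competes with a high-priority one. The result
they call their main theorem, \cite[Theorem 4]{NNT}, treats a
bufferless preemptive server with general service times. Its proof
finds the transform of the system time, finds that of the
interdeparture time from a four-state flow graph with seven kinds of
clocks, and establishes an independence lemma. It then differentiates
twice and applies the renewal reward theorem. Related semi-Markov
computations are used for streams of equal priority by Najm and
Telatar \cite{NT} and by Moltafet et al.\ \cite{MSRCY}. Kaul and Yates
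\cite{KY} and Maatouk et al.\ \cite{MAE} handle several priority levels
with stochastic hybrid systems, for exponential service times.

Inoue et al., in \cite{IMTT}, express the law of the age through the
laws of the peak age and the system time. For the mean, this route
again calls for second moments. Closest to the present work are two
studies of a single preemptive stream. Kesidis et al.\ \cite{KKZ} build
the system on the whole time axis, recognize a successful packet by
comparing its service time with the next gap, and apply Palm inversion.
Soysal and Ulukus \cite{SU} write the time between successful arrivals
as a geometric sum. We borrow the stationary construction, the success
test and the use of geometric sums. Looking into the past from a fixed
instant is also an old idea \cite{Loynes}, and Kaswan and Ulukus
\cite{KU} use it for the age in cache networks. What we add is a way to
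cut the past of the priority system into independent rounds whose
lengths add up to the age itself.

The paper has two independent parts:
\begin{itemize}
\item The first part proves \cite[Theorem 4]{NNT} in full. Going back
in time, we look for a low-priority packet that was short enough to
finish, and then check whether the preceding high-priority packet kept
it out. If so, we start again from that high-priority packet. The two
terms of the age formula come from these two steps.
\item The second part treats the FCFS model of \cite[Theorems
1--3]{NNT}. Its Markov chain is that of the classical queue with
breakdowns \cite{AN,MA}, and we use the classical tools, cuts and
generating functions. Arranged as a series with nonnegative terms, they
make the eigenvector analysis of \cite{NNT} unnecessary.
\end{itemize}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:pre} contains
the proof of the main theorem, and Section~\ref{sec:fcfs} the FCFS
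results. Section~\ref{sec:disc} draws some consequences. No result of
\cite{NNT} is used in our proofs.

\section{System Model}\label{sec:model}

Packets arrive as a Poisson process of rate $\lambda$. Independently of
everything else, each belongs to stream $\mathcal U_i$ with probability
$p_i>0$, $i=1,2$, and then has a service requirement distributed as
$S^{(i)}\in[0,\infty)$. We put $\lambda_i=\lambda p_i$, so that
$\lambda=\lambda_1+\lambda_2$. Stream $\strr$ has priority: its packets
enter service on arrival, and a $\strr$ packet displaced in this way is
lost. Unless we say otherwise, ages refer to $\str$. The limits
\eqref{eq:age} and \eqref{eq:peak} are almost sure limits, written
$\Delta_1$ and $\Delta_{peak,1}$.

The main proof needs two standard facts. The first is Wald's identity
in its simplest form. Consider i.i.d.\ trials, the $m$th of which has a
cost $\xi_m\ge0$ and succeeds with probability $p>0$. Cost and success
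may be dependent. If $M$ is the first successful trial, then
$\{M\ge m\}$ is independent of $\xi_m$, so
\begin{equation}\label{eq:wald}
 \E\sum_{m=1}^M\xi_m=\sum_{m\ge1}(1-p)^{m-1}\E(\xi_1)=\frac{\E(\xi_1)}p .
\end{equation}
The second is the ergodic theorem \cite{BB}: the average of a
nonnegative function over the shifts of a stationary ergodic process
converges almost surely to its expectation. It applies to i.i.d.\
sequences, to Poisson processes with i.i.d.\ marks, and to irreducible
Markov chains in steady state.

\section{Preemption for the Low-Priority Stream}\label{sec:pre}

Here there is no buffer. A $\str$ packet that finds a $\strr$ packet in
service is lost. Otherwise it enters service, and it is lost if any
packet arrives before it finishes.

\subsection{Preliminaries}

Write $P_\theta=\E(e^{-\theta S^{(1)}})$ and
$L_\theta=\E(e^{-\theta S^{(2)}})$. These are the probabilities that
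$S^{(1)}$ and $S^{(2)}$ do not exceed an independent exponential time
of rate $\theta$. We call a $\str$ packet
\begin{itemize}
\item a \emph{candidate} if its requirement is at most the time until
the next arrival of either stream;
\item \emph{blocked} if the requirement of the last $\strr$ packet
before it exceeds the time between the two arrivals.
\end{itemize}
By the service rules, \emph{a $\str$ packet is delivered exactly when
it is a candidate and is not blocked}.

This criterion defines the system for arrivals on the whole time axis,
and makes $\Delta(t)$ a stationary function of the input. A system
started at time $0$ in any state obeys the same criterion from its
first $\strr$ arrival on. The initial state therefore has no effect on
\eqref{eq:age} or \eqref{eq:peak}, and we work on the whole axis.

\subsection{Average Age and Average Peak Age of Stream $\str$}

\begin{figure}[t]
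\centering
\begin{tikzpicture}[font=\scriptsize,xscale=0.92]
 \draw[->] (0,0)--(8.4,0);
 \draw (8,0.1)--(8,-0.1) node[below]{$0$};
 \draw (0.5,0)--(0.5,0.8);
 \draw[very thick,red] (0.5,0.8)--node[above]{$S_2$}(1.5,0.8);
 \draw (2.4,0)--(2.4,0.3);
 \draw[very thick,blue] (2.4,0.3)--node[above]{delivered}(3.1,0.3);
 \draw (4.6,0)--(4.6,0.8);
 \draw[very thick,red] (4.6,0.8)--node[above]{$S_1$}(6.9,0.8);
 \draw (6.3,0)--(6.3,0.3);
 \draw[very thick,blue] (6.3,0.3)--node[above]{blocked}(6.8,0.3);
 \draw[<->] (6.3,-0.55)--node[fill=white]{$V_1$}(8,-0.55);
 \draw[<->] (4.6,-0.55)--node[fill=white]{$G_1$}(6.3,-0.55);
 \draw[<->] (2.4,-0.55)--node[fill=white]{$V_2$}(4.6,-0.55);
 \draw[<->] (0.5,-0.55)--node[fill=white]{$G_2$}(2.4,-0.55);
 \draw[<->] (2.4,-1)--node[fill=white]{$\Delta(0)$}(8,-1);
\end{tikzpicture}
\caption{Two rounds, read from right to left. The lower bars are the
requirements of two candidates, and the upper bars those of the $\strr$
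packets preceding them. Other packets are omitted.}
\label{fig:scan}
\end{figure}

\begin{lemma}\label{lem:scan}
Let $G$ be exponential with rate $\lambda_2$ and independent of
$S^{(2)}$. Then
\begin{equation}\label{eq:scan}
 \E(\Delta(0))=\frac1{L_{\lambda_2}}\left(\frac1{\lambda_1P_\lambda}
 +\E\big(G\,\one_{\{G<S^{(2)}\}}\big)\right).
\end{equation}
\end{lemma}

\begin{proof}
Read the packets that arrived before time $0$, newest first. For each,
record its stream, its requirement and the gap that follows it. For the
newest packet, cut the gap at time $0$, so that it counts as a
candidate only if it could finish by then. The records are i.i.d., and
each gap is exponential with rate $\lambda$ and independent of the rest
of its record. The age $\Delta(0)$ is the distance back to the first
candidate that is not blocked. We search for it in rounds of two steps
(Fig.~\ref{fig:scan}).

\emph{Step 1.} Read until a candidate appears, and let $V$ be the
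distance covered. Each record is a candidate with probability
$p_1P_\lambda$ and has mean gap $1/\lambda$. By \eqref{eq:wald},
$\E(V)=1/(\lambda_1P_\lambda)$.

\emph{Step 2.} Read on until a $\strr$ packet appears. Let $G$ be the
further distance covered and $S$ the requirement of that packet.

Each step ends at a stopping time, so the unread records are always a
fresh copy of the original sequence. Hence $V$, $G$ and $S$ are
independent, $G$ is exponential with rate $\lambda_2$, $S$ is
distributed as $S^{(2)}$, and successive rounds $(V_m,G_m,S_m)$ are
i.i.d.

If $S\le G$, which has probability $L_{\lambda_2}$, the candidate is
not blocked and the search is over. If $S>G$, the candidate is blocked,
and so is every $\str$ packet read in Step~2. No $\str$ packet of this
round was delivered, and we begin the next round. Thus, if $M$ is the
first round with $S_M\le G_M$,
\begin{equation}\label{eq:sum}
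 \Delta(0)=\sum_{m=1}^M\big(V_m+G_m\one_{\{G_m<S_m\}}\big).
\end{equation}
A second use of \eqref{eq:wald} gives \eqref{eq:scan}.
\end{proof}

\begin{thm}[{\cite[Theorem 4]{NNT}}]\label{thm:main}
In the preemptive system, for arbitrary service distributions,
\begin{enumerate}
\item the average age of $\str$ is
\begin{equation}\label{eq:main1}
 \Delta_1=\frac1{\lambda_1P_\lambda L_{\lambda_2}}
 +\frac{1-L_{\lambda_2}-\lambda_2\E\big(S^{(2)}e^{-\lambda_2S^{(2)}}\big)}
 {\lambda_2L_{\lambda_2}};
\end{equation}
\item the average peak age of $\str$ is
\begin{equation}\label{eq:main2}
 \Delta_{peak,1}=\frac1{\lambda_1P_\lambda L_{\lambda_2}}
 +\frac{\E\big(S^{(1)}e^{-\lambda S^{(1)}}\big)}{P_\lambda}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
1) By the ergodic theorem, $\Delta_1=\E(\Delta(0))$. Substitute
\[
 \E\big(G\,\one_{\{G<s\}}\big)
 =\frac{1-e^{-\lambda_2s}-\lambda_2se^{-\lambda_2s}}{\lambda_2}
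\]
into \eqref{eq:scan}, with $s=S^{(2)}$.

2) Let $u_j$ and $T_j$ be the generation time and the requirement of
the $j$th delivered $\str$ packet. Then $K_j=u_j-u_{j-1}+T_j$, so
\begin{equation}\label{eq:tele}
 \frac1J\sum_{j=1}^JK_j=\frac{u_J-u_0}J+\frac1J\sum_{j=1}^JT_j .
\end{equation}
The records of the packets arriving after time $0$ are i.i.d. As the
initial state is irrelevant, we may extend them to an i.i.d.\ sequence
indexed by $\mathbb Z$. Let $\sigma_n$ be the requirement of packet
$n$, and let $I_n$ indicate that it is a delivered $\str$ packet.
Being a candidate depends only on record $n$. The test for blocking
depends only on earlier records and, as in Step~2, is passed with
probability $L_{\lambda_2}$. Therefore
\[
 \E(I_n)=p_1L_{\lambda_2}P_\lambda,\quad
 \E(\sigma_nI_n)=p_1L_{\lambda_2}\E\big(S^{(1)}e^{-\lambda S^{(1)}}\big).
\]
Packets arrive at rate $\lambda$, so by the ergodic theorem the two
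terms on the right of \eqref{eq:tele} tend to $1/(\lambda\E(I_n))$ and
$\E(\sigma_nI_n)/\E(I_n)$. Their sum is \eqref{eq:main2}.
\end{proof}

\subsection{Average Age of Stream $\strr$}

Stream $\strr$ does not see $\str$ and is never blocked. Step~1,
applied to $\strr$ alone, gives its known average age
$1/(\lambda_2L_{\lambda_2})$ \cite{NT}.

\section{FCFS for the Low-Priority Stream}\label{sec:fcfs}

Now let $S^{(i)}$ be exponential with rate $\mu_i$. No $\str$ packet is
lost: these packets are served in order of arrival whenever no $\strr$
packet is present.

\subsection{Stability and Stationary Distribution}

Let $N$ be the number of $\str$ packets in the system. When $N=n$, the
state is called $q'_{n+1}$ if a $\strr$ packet is in service and $q_n$
if not. In every state $N$ increases at rate $\lambda_1$. The other
transitions are $q_{n+1}\to q_n$ at rate $\mu_1$, $q_n\to q'_{n+1}$ at
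rate $\lambda_2$, and $q'_{n+1}\to q_n$ at rate $\mu_2$. We write
$\pi_n,\pi'_n$ for the stationary probabilities of $q_n,q'_n$, with
$\pi'_0=0$, and set
\begin{gather*}
 \rho=\frac{\lambda_1}{\mu_1}\Big(1+\frac{\lambda_2}{\mu_2}\Big),\qquad
 \delta=\frac{\lambda_2}{\mu_2(\mu_2+\lambda_2)},\\
 b=\frac{\lambda_2}{\lambda_1+\mu_2},\quad
 c=\frac{\lambda_1}{\lambda_1+\mu_2},\quad
 a=\frac{\lambda-\mu_2b}{\mu_1}.
\end{gather*}

\begin{thm}[{\cite[Theorem 1]{NNT}}]\label{thm:stab}
The long-run average number of packets is finite if and only if
$\rho<1$. In that case
$\pi_0=\frac{\mu_2}{\mu_2+\lambda_2}-\frac{\lambda_1}{\mu_1}$ and, for
$n\ge0$,
\begin{equation}\label{eq:H}
 \begin{bmatrix}\pi_{n+1}\\ \pi'_{n+1}\\ \pi_n\\ \pi'_n\end{bmatrix}
 =\begin{bmatrix}
 1+a&-\frac{\mu_2c}{\mu_1}&-\frac{\lambda_1}{\mu_1}&0\\
 b&c&0&0\\ 1&0&0&0\\ 0&1&0&0\end{bmatrix}^{n}
 \begin{bmatrix}a\\ b\\ 1\\ 0\end{bmatrix}\pi_0 .
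\end{equation}
\end{thm}

\begin{corollary}[{\cite[Corollary 1]{NNT}}]\label{cor:N}
If $\rho<1$, then in steady state, for $0\le z\le1$ and for $z$
slightly larger than $1$,
\[
 \E(z^N)=\frac{\pi_0\mu_1(\lambda+\mu_2-\lambda_1z)}
 {\mu_1(\lambda_1+\mu_2-\lambda_1z)-\lambda_1z(\lambda+\mu_2-\lambda_1z)} .
\]
Moreover, $\E(N)=(\rho+\lambda_1\delta)/(1-\rho)$.
\end{corollary}

\begin{proof}
We prove both statements together. Balance at $q'_{n+1}$ and balance
across the boundary of $\{N\le n\}$ read, for $n\ge0$,
\begin{equation}\label{eq:cut}
 \pi'_{n+1}=b\pi_n+c\pi'_n,\qquad
 \mu_1\pi_{n+1}=\lambda_1(\pi_n+\pi'_{n+1}).
\end{equation}
Taking differences recovers the balance at each $q_n$, so
\eqref{eq:cut} is equivalent to the full balance equations. For the
formal series $x=\sum_{n\ge0}\pi_nz^n$ and
$y=\sum_{n\ge0}\pi'_{n+1}z^n$, it says that $y=hx$ and $x=\pi_0+gx$,
where
\[
 h(z)=\frac b{1-cz},\qquad g(z)=\frac{\lambda_1z}{\mu_1}\big(1+h(z)\big).
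\]
Since $g(0)=0$, there is one solution for each $\pi_0$:
\begin{equation}\label{eq:geo}
 x=\pi_0\sum_{k\ge0}g^k,\qquad y=hx .
\end{equation}
The series $g$ and $h$ have nonnegative coefficients and converge for
$|z|<1/c$, with $c<1$. Also $h(1)=\lambda_2/\mu_2$ and $g(1)=\rho$. So
for $\pi_0>0$ the solution is nonnegative, with total mass
$\pi_0(1+\lambda_2/\mu_2)\sum_k\rho^k$.

The chain is irreducible with bounded rates. If $\rho\ge1$, it has no
stationary distribution, so it spends a vanishing fraction of time in
each finite set and the average of $N$ is infinite. If $\rho<1$,
normalization gives $\pi_0=(1-\rho)/(1+\lambda_2/\mu_2)$, the stated
value, and $\E(z^N)=\pi_0(1+h)/(1-g)$, the stated fraction. This is
finite for some $z>1$, so $\E(N)<\infty$. The logarithmic derivative at
$z=1$ is
\[
 \E(N)=\lambda_1\delta+\frac{\rho(1+\lambda_1\delta)}{1-\rho}
 =\frac{\rho+\lambda_1\delta}{1-\rho}.
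\]

Finally, \eqref{eq:H} restates the balance equations. At $q'_1$ and
$q_0$ they give $\pi'_1=b\pi_0$ and $\pi_1=a\pi_0$. The second row of
the matrix is the first equation in \eqref{eq:cut}. Substituting it
into the balance at $q_n$, $n\ge1$, namely
$\mu_1\pi_{n+1}=(\lambda+\mu_1)\pi_n-\lambda_1\pi_{n-1}-\mu_2\pi'_{n+1}$,
gives the first row.
\end{proof}

\subsection{Ages of Stream $\str$}

The first formula below is \cite[Theorem 2]{NNT}. The second takes the
place of the lower bound in \cite[Theorem 3]{NNT}.

\begin{thm}\label{thm:fcfs}
If $\rho<1$, then, with $\E(N)$ as in Corollary~\ref{cor:N},
\[
 \Delta_{peak,1}=\frac{\E(N)+1}{\lambda_1},\quad
 \Delta_1=\frac{\E(N)+(1-\rho)(1+a)}{\lambda_1}.
\]
\end{thm}

\begin{proof}
Identity \eqref{eq:tele} holds with $T_j$ the time spent in the system.
Every $\str$ packet is delivered, so its first term tends to
$1/\lambda_1$. By Little's law \cite{BB}, the second tends to
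$\E(N)/\lambda_1$. The average age is computed in the Appendix.
\end{proof}

\section{Discussion on the Age of the Low-Priority Stream}\label{sec:disc}

\subsection{Relative to the preemption policy}

In \eqref{eq:main1}, the first term is the mean distance spent looking
for candidates, and the second is the mean distance skipped because of
blocking. The representation \eqref{eq:sum} also gives the whole
distribution. For $s\ge0$, conditioning on the first record and summing
over the values of $M$ yield, respectively,
\begin{gather*}
 v:=\E(e^{-sV})=\frac{\lambda_1P_{\lambda+s}}{s+\lambda_1P_{\lambda+s}},\\
 \E\big(e^{-s\Delta(0)}\big)
 =\frac{vL_{\lambda_2}}{1-v\lambda_2(1-L_{\lambda_2+s})/(\lambda_2+s)} .
\end{gather*}

\subsection{Relative to the FCFS policy}

The lower bound of \cite{NNT} is defined as the average age of an M/G/1
queue with arrival rate $\lambda_1$ and the service time $Y$ of the
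Appendix. By \cite{IMTT}, that age equals
\[
 \E(Y)+\frac{\lambda_1\E(Y^2)}{2(1-\rho)}
 +\frac{1-\rho}{\lambda_1\E(e^{-\lambda_1Y})}.
\]
From \eqref{eq:Y} we get $\E(Y)=\rho/\lambda_1$ and
$\E(Y^2)=2\E(Y)(\E(Y)+\delta)$. The first two terms then add up to
$\E(N)/\lambda_1-\delta$, and the bound is exactly $\Delta_1-\delta$.
(The expanded expression in \cite[Theorem 3]{NNT} differs from this
value and appears to be misprinted: it contains the sum
$\lambda_1^2+\mu_2$, which is not homogeneous in the rates.)

\subsection{Comparing the two policies}

For exponential service times, \eqref{eq:main1} becomes
\[
 \Delta_1=\frac{(\mu_1+\lambda)(\mu_2+\lambda_2)}{\lambda_1\mu_1\mu_2}+\delta .
\]
With $\lambda_1=2$, $\mu_1=10$ and $\lambda_2=\mu_2=5$ this is $9/5$,
whereas Theorem~\ref{thm:fcfs} gives $158/175$. The observation of
\cite{NNT} that FCFS can beat preemption can thus be checked without
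simulation.

\section{Conclusion}

We have derived the age formulas of Najm, Nasser and Telatar without
studying interdeparture times. Read backwards, the input starts afresh
at each high-priority packet that blocks a candidate, so the average
age is the mean cost of one round divided by the probability that a
round succeeds. In the FCFS model, stability and the stationary law
come from one geometric series.

\appendix[Average Age in Theorem~\ref{thm:fcfs}]

We use the completion time of Gaver \cite{Gaver} and a device that
appears in Champati et al.\ \cite{CAG}: following the first packet
generated after a given instant.

Run the chain in steady state, and let $W$ be the delivery time of the
first $\str$ packet generated after time $0$. Under FCFS, the events
$\{\Delta(t)>t\}$ and $\{W>t\}$ coincide almost surely. By stationarity
$\Delta(0)$ is distributed as $W$, and the ergodic theorem gives
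$\Delta_1=\E(W)$.

Let $Y$ be the time from a $\str$ packet's first entry into service to
its delivery. Conditioning on whether it finishes or is interrupted
first, we find that $\eta(s)=\E(e^{-sY})$ satisfies
\begin{equation}\label{eq:Y}
 (\mu_1+\lambda_2+s)\,\eta(s)=\mu_1+\frac{\lambda_2\mu_2}{\mu_2+s}\,\eta(s).
\end{equation}
In particular, $1/\eta(\lambda_1)=1+a$.

Let $U$ be the time at which a $\str$ packet added at time $0$ would
enter service. It is independent of the later $\str$ arrivals. Poisson
arrivals see time averages \cite{BB}, so the steady-state system time
$T$ is distributed as the independent sum $U+Y$.

If the first $\str$ arrival after time $0$ precedes $U$, it enters
service at $U$. Otherwise, which has probability
$\E(e^{-\lambda_1U})$, the state at time $U$ is $q_0$, and a further
time of mean $w\le1/\lambda_1+1/\mu_2$ passes before that packet enters
service. Hence
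\begin{align*}
 \E(W)&=\E(U)+w\,\E(e^{-\lambda_1U})+\E(Y)\\
 &=\E(T)+(1+a)\,w\,\E(e^{-\lambda_1T}).
\end{align*}

From $q_0$, the first arrival takes mean time $1/\lambda$. If it
belongs to $\strr$, it starts a busy period of mean $1/\mu_2$, which
contains no $\str$ arrival with probability $\mu_2/(\lambda_1+\mu_2)$.
Thus
\[
 w=\frac1\lambda+\frac{\lambda_2}\lambda
 \Big(\frac1{\mu_2}+\frac{\mu_2w}{\lambda_1+\mu_2}\Big),
 \quad\text{so}\quad w=\frac{1+\lambda_2/\mu_2}{\mu_1a}.
\]
Next, $\E(e^{-\lambda_1T})$ is the fraction of $\str$ deliveries that
leave no $\str$ packet behind. These are the transitions $q_1\to q_0$,
so this fraction is $\mu_1\pi_1/\lambda_1=\mu_1a\pi_0/\lambda_1$.
Therefore $w\,\E(e^{-\lambda_1T})=(1-\rho)/\lambda_1$. Together with
$\E(T)=\E(N)/\lambda_1$, this proves the formula. \hfill$\square$

\end{document}
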